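\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\bbP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\let\mod=\undefined
\DeclareMathOperator{\mod}{mod}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
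\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\rad}{rad}

\title[Orbit closures detect finite representation type]
{Orbit closures detect finite representation type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a finite dimensional algebra is representation-finite if and only if all orbit closures in its module varieties are unibranch. More precisely, over every representation-infinite algebra some orbit closure has the singularity of two planes meeting in a point, and so is neither normal nor Cohen--Macaulay.
\end{abstract}

\maketitle

We work over an algebraically closed field $\Bbbk$ of arbitrary characteristic. Unless stated otherwise, algebras are associative, unital and finite dimensional, and modules are finite dimensional left modules. Varieties are reduced, but may be reducible.

\section*{Introduction}

A central aim of the geometric study of modules is to read off the representation type of an algebra from its module varieties. The model result is due to Skowro\'nski and Weyman~\cite{SW}: a connected acyclic quiver is Dynkin or Euclidean precisely when all its rings of semi-invariants are complete intersections. Bobi\'nski~\cite{Bob} described these rings for regular dimension vectors over concealed-canonical algebras, the decisive step being a reduction to the Kronecker quiver along a fully faithful exact functor. Neither semi-invariants nor such functors are available in general. A local algebra, for instance, has no non-constant semi-invariants and only one brick, whatever its representation type.

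The closures of orbits in module varieties are natural objects on which to base a criterion valid for all algebras. They are normal and Cohen--Macaulay for Dynkin quivers of types $\mathbb A$ and $\mathbb D$~\cite{BZ1,BZ2}. Zwara~\cite{Zuni} proved that they are unibranch over every representation-finite algebra (see also~\cite{PS}). In the other direction, Zwara~\cite{ZKr} found an orbit closure for the Kronecker quiver which is neither unibranch nor Cohen--Macaulay, and Chindris~\cite{Ch} extended this example to all acyclic quivers of infinite type. Singularities of orbit closures are preserved by hom-controlled functors~\cite{Zsm}. However, the representation embeddings of Kronecker modules which exist for arbitrary representation-infinite algebras~\cite{Bemb} come with no such control over homomorphisms.

We show that Zwara's example has a counterpart over \emph{every} representation-infinite algebra. Together with~\cite{Zuni}, this proves that an algebra is representation-finite if and only if all its orbit closures are unibranch. In fact a single singularity decides the matter. An algebra is representation-infinite if and only if one of its orbit closures is, at some point, smoothly equivalent to the union of two planes in $\Bbbk^4$ meeting only at the origin. Consequently, an algebra whose orbit closures are all normal, or all Cohen--Macaulay, is representation-finite. (The converses of these last two implications are not treated here.) The two planes are the first member of an explicit series of singularities, all of which occur. It follows that the maximal number of branches is either always $1$ or is exponentially large in the dimension. The statements are given in Section~\ref{s:main}.

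In place of a functor we use a family of modules over $\bbP^1$, whose members have the smallest dimension in which there are infinitely many modules. Taking cohomology of twists of this family gives modules which behave like the preprojective and the preinjective Kronecker modules. They have many additional homomorphisms, but minimality ensures that these do not affect the singularities we consider. The modules which we degenerate are modelled on~\cite{ZKr}, and the use of constant Hom-dimensions to analyse a singularity goes back to Bongartz~\cite{Bmin} and Zwara~\cite{Zsm}. The only deep result used in the construction is the second Brauer--Thrall theorem.

Section~\ref{s:varieties} fixes notation concerning module varieties. The family is constructed in Section~\ref{s:families}, and the cohomology modules are studied in Section~\ref{s:sections}. In Section~\ref{s:branches} we bound the number of branches of the relevant orbit closures. Section~\ref{s:main} identifies their singularities and draws the consequences.

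\section{Module varieties}\label{s:varieties}

Let $A$ be an algebra. We write $\hom(X,Y):=\dim_\Bbbk\Hom_A(X,Y)$ and $D:=\Hom_\Bbbk(-,\Bbbk)$, so that $D\Hom_A(X,Y)\simeq DY\otimes_AX$. For an exact sequence $\sigma:0\to X\to Y\to Z\to0$ and a module $T$ we put
\begin{align*}
\delta_\sigma(T)&:=\hom(T,X)+\hom(T,Z)-\hom(T,Y),\\
\delta'_\sigma(T)&:=\hom(X,T)+\hom(Z,T)-\hom(Y,T).
\end{align*}
These are the dimensions of the cokernels of $\Hom_A(T,Y)\to\Hom_A(T,Z)$ and $\Hom_A(Y,T)\to\Hom_A(X,T)$, respectively. In particular, if $Y\simeq X\oplus Z$, then $\delta_\sigma(Z)=0$ and $\sigma$ splits.

By $\mod_A(d)$ we denote the affine variety of $A$-module structures on $\Bbbk^d$. The group $\GL(d)$ acts on it by conjugation. The stabilizer $\Aut_A(M)$ of a point $M$ is connected, and the orbit $O_M$ has dimension $d^2-\hom(M,M)$. A family of modules over a variety is a vector bundle on which $A$ acts by endomorphisms. Locally it is the same as a morphism to some $\mod_A(d)$.

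For modules $X$ and $Z$ let $Z^1(Z,X)$ be the space of cocycles, i.e.\ of linear maps $\zeta:A\to\Hom_\Bbbk(Z,X)$ such that
$\left[\begin{smallmatrix}X&\zeta\\0&Z\end{smallmatrix}\right]$
is a module structure on $X\oplus Z$. Let $B^1(Z,X)$ be the image of the coboundary map $\partial$, where $(\partial f)(\alpha):=X(\alpha)f-fZ(\alpha)$ for $f\in\Hom_\Bbbk(Z,X)$ and $\alpha\in A$. Then $\Ker\partial=\Hom_A(Z,X)$ and $Z^1(Z,X)/B^1(Z,X)=\Ext^1_A(Z,X)$. The tangent vectors to $\mod_A(d)$ at $M$ belong to $Z^1(M,M)$, and the differential of the orbit map of $M$ is $-\partial$.

\begin{lemma}\label{l:bundle}
Let $(X_p)$ and $(Z_p)$ be families of modules over a variety such that $\hom(Z_p,X_p)$ is constant. Then the spaces $\Hom_A(Z_p,X_p)$ and $\Hom_\Bbbk(A,\Hom_\Bbbk(Z_p,X_p))/B^1(Z_p,X_p)$ form vector bundles. If two regular families of cocycles are cohomologous at the points of a dense subset, then the corresponding families of extensions are locally isomorphic.
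\end{lemma}

\begin{proof}
The spaces in question are the kernels and the cokernels of $\partial$, which has constant rank. The difference of the two families of cocycles vanishes as a section of the cokernel bundle. Hence it is locally the coboundary of a regular family of linear maps.
\end{proof}

Let $Y$ be a variety with normalization $\nu:\widetilde Y\to Y$. The points of $\nu^{-1}(y)$ are called the branches of $Y$ at $y$, and $Y$ is called unibranch if $\nu$ is bijective. The completed local ring $\widehat\cO_{Y,y}$ is reduced, and its minimal primes correspond bijectively to the branches at $y$~\cite[7.8.3]{EGA}. Two pointed varieties are smoothly equivalent if there is a third one with smooth pointed morphisms to both. This relation preserves the number of branches, normality, the Cohen--Macaulay property and Serre's condition $(S_2)$.

\section{One-parameter families}\label{s:families}

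The following lemma extracts what we need from the reduction algorithms of Drozd and Belitskii (compare~\cite{Dr,Se}).

\begin{lemma}\label{l:line}
Let $E$ be an algebra and $W$ a finite dimensional $E$-$E$-bimodule, on which the group $E^\times$ of units acts by conjugation. Let $\cX\subseteq W$ be a union of infinitely many orbits. Then there exist $w_0\in\cX$ and $w'\in W$ such that the elements $w_c:=w_0+cw'$, $c\in\Bbbk$, lie in pairwise different orbits, and $w'\neq ew_c-w_ce$ for all $c\in\Bbbk$ and $e\in E$.
\end{lemma}

\begin{proof}
Consider the triples $(E',V,w)$ consisting of a subalgebra $E'$ of $E$, an $E'$-subbimodule $V$ of $W$ and $w\in W$, such that:
\begin{enumerate}
\item[(a)] $ew-we\in V$ for each $e\in E'$;
\item[(b)] if $e\in E$, $u,u'\in w+V$ and $eu-u'e\in V$, then $e\in E'$;
\item[(c)] $w+V$ meets infinitely many orbits contained in $\cX$.
\end{enumerate}
One of them is $(E,W,0)$. Choose one with $\dim_\Bbbk V$ minimal. Then $V\neq0$, and we fix a maximal $E'$-subbimodule $V_1$ of $V$. We have $V/V_1\simeq\Hom_\Bbbk(S,S')$ for simple $E'$-modules $S$ and $S'$. By~(a), the units of $E'$ act on the affine space $(w+V)/V_1$.

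This action has infinitely many orbits. Indeed, otherwise some coset $w_1+V_1\subseteq w+V$ meets infinitely many orbits contained in $\cX$. Then $E_1:=\{e\in E':ew_1-w_1e\in V_1\}$ is a subalgebra and $(E_1,V_1,w_1)$ satisfies (a)--(c), contrary to minimality.

Consider the derivation $\theta:E'\to V/V_1$ induced by $e\mapsto ew-we$. Since $\rad E'$ annihilates $V/V_1$ on both sides, $\theta(\rad E')$ is a subbimodule, and $1+e$ acts on $(w+V)/V_1$ as the translation by $\theta(e)$ for $e\in\rad E'$. The action is not transitive, hence $\theta(\rad E')=0$. Thus $\theta$ comes from a derivation of a semisimple algebra, and so is inner. Changing $w$ within $w+V$, we may assume that $\theta=0$. The action is then the linear action on $\Hom_\Bbbk(S,S')$. As it has infinitely many orbits, $S\simeq S'$.

Now every $v\in V$ has a trace, namely that of its image in $\End_\Bbbk(S)$. By~(b), if $w+v$ and $w+v'$ are conjugate, then they are conjugate under a unit of $E'$, so $v$ and $v'$ have equal traces. Again by~(b), if $u\in w+V$ and $eu-ue\in V$, then $e\in E'$, so $eu-ue$ has trace $0$. It remains to take $w_0\in\cX\cap(w+V)$ and $w'\in V$ of trace $1$.
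\end{proof}

From now on, until the end of the proof of Theorem~\ref{t:sing}, the algebra $A$ is representation-infinite. By the second Brauer--Thrall theorem~\cite{Ba,Bst}, there are infinitely many isomorphism classes of modules of some dimension. We denote the smallest such dimension by $d_0$.

\begin{proposition}\label{p:family}
There exist a family $\cR$ of $d_0$-dimensional modules over $\bbP^1$, a non-empty open subset $U\subseteq\Bbbk\subset\bbP^1$ and a module $F$, such that the fibres $R_c$, $c\in U$, have the following properties.
\begin{enumerate}
\item They are indecomposable and pairwise non-isomorphic.
\item The bundle $\cR|_U$ is trivial, and the derivative $\kappa_c\in Z^1(R_c,R_c)$ of the family at $c$ is not a coboundary.
\item The numbers $\hom(F,R_c)$ and $\hom(R_c,F)$ are constant. A homomorphism $R_c\to R_u$ is non-invertible if and only if it factors through a direct sum of copies of $F$.
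\item The spaces $\rad(R_c,R_u)$ of non-invertible homomorphisms form a subbundle $\cJ$ of the bundle on $U\times U$ with fibres $\Hom_\Bbbk(R_c,R_u)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose free modules $Q_0$ and $Q_1$ such that every $d_0$-dimensional module is the cokernel of an element of $W:=\Hom_A(Q_1,Q_0)$. This is a bimodule over $E:=\End_A(Q_0)\times\End_A(Q_1)$. Two elements of $W$ are conjugate if and only if their cokernels are isomorphic. Indeed, each is the direct sum of a minimal projective presentation, an isomorphism and a map to $0$, and the Krull--Schmidt theorem applies.

Apply Lemma~\ref{l:line} to the set $\cX$ of maps with $d_0$-dimensional cokernel, and put $R_c:=\Coker w_c$. These modules are pairwise non-isomorphic, and almost all have dimension at most $d_0$. By the minimality of $d_0$, almost all have dimension $d_0$ and are indecomposable. They form a family over an open subset $U$ of $\Bbbk$, whose underlying bundle is trivial. Extend this bundle to a coherent subsheaf, on $\bbP^1$, of its sheaf of rational sections, and let $\cR$ be the $A$-stable subsheaf generated by the extension. It is coherent and torsion free, hence a vector bundle. This gives~(1).

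If $\kappa_c$ is a coboundary, then $w_c+\varepsilon w'$ and $w_c$ have isomorphic cokernels over $A\otimes\Bbbk[\varepsilon]$, where $\varepsilon^2=0$. So they are conjugate under a unit of $E\otimes\Bbbk[\varepsilon]$, which gives $w'=ew_c-w_ce$ for some $e\in E$. This is impossible, and (2) follows.

Let $F$ be the direct sum of representatives of the isomorphism classes of modules of dimension less than $d_0$. A non-invertible map $R_c\to R_u$ factors through its image, hence through $F$. Conversely, $R_c$ is not a direct summand of a power of $F$. After shrinking $U$ we get~(3).

Thus $\rad(R_c,R_u)$ is the image of the composition map
\[
\Hom_A(F,R_u)\otimes\Hom_A(R_c,F)\to\Hom_\Bbbk(R_c,R_u),
\]
which is a map of vector bundles on $U\times U$. Let $r$ be its generic rank. Since $\Hom_A(R_c,R_u)=\rad(R_c,R_u)$ for $c\neq u$, semicontinuity gives
\[
\dim_\Bbbk\rad(R_c,R_u)\leq r\leq\hom(R_c,R_u)
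\]
everywhere, with equalities off the diagonal. If $\hom(R_c,R_c)=r$, then by Lemma~\ref{l:bundle} the identity of $R_c$ extends to isomorphisms $R_c\to R_u$ for $u$ near $c$, contrary to~(1). Hence $\hom(R_c,R_c)\geq r+1$, and so $\dim_\Bbbk\rad(R_c,R_c)=r$. The composition map therefore has constant rank, which proves~(4).
\end{proof}

Properties (1)--(4) survive shrinking $U$. They also hold for the dual family $\cR^\vee$ of $A^{\mathrm{op}}$-modules.

We use coordinates $(t,s)$ on $\bbP^1\times\bbP^1$ and denote the diagonal by $\Delta$. Put $\cC:=\cR\boxtimes\cR^\vee$, define $\varphi:\cC\otimes A\to\cC$ by $\varphi(x\otimes f\otimes\alpha):=\alpha x\otimes f-x\otimes f\alpha$, and let $\cG:=\Coker\varphi$. The fibre of $\cG$ at $(c,u)$ is
\[
DR_u\otimes_AR_c\simeq D\Hom_A(R_c,R_u).
\]
The pairing of $\cR$ with $\cR^\vee$ induces an epimorphism $\cG\to\cO_\Delta$. We denote its kernel by $\cG'$.

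\begin{lemma}\label{l:free}
The sheaf $\cG'$ is locally free on $U\times U$.
\end{lemma}

\begin{proof}
We work on $U\times U$. The inclusion $\cJ\subseteq\cC^\vee$ induces an epimorphism $\cG\to\cJ^\vee$, which splits locally. Its kernel $\cT$ has fibres $D(\Hom_A(R_c,R_u)/\rad(R_c,R_u))$. Thus $\cT$ is supported on $\Delta$ and is locally cyclic. It maps onto $\cO_\Delta$, since the identity maps are invertible. So near $(c,c)$ we have $\cT\simeq\cO/\mathfrak a$ with $\mathfrak a\subseteq(t-s)$.

Suppose that this inclusion is strict at $(c,c)$. Then $\mathfrak a\subseteq(t-c,(s-c)^2)$, so there is a map $\cG\to\cO/(t-c,(s-c)^2)$ which is surjective on $\cT$. Such a map is a homomorphism from $R_c\otimes\Bbbk[\varepsilon]$ to the first order deformation of $R_c$ given by $\kappa_c$, and its reduction modulo $\varepsilon$ does not belong to $\rad(R_c,R_c)$. Hence it is an isomorphism, contrary to Proposition~\ref{p:family}(2). Therefore $\cT\to\cO_\Delta$ is an isomorphism, and $\cG'\simeq\cJ^\vee$.
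\end{proof}

\section{Cohomology modules}\label{s:sections}

For $n\geq0$ we define the $A$-modules
\[
P_n:=H^0(\bbP^1,\cR(n))\qquad\text{and}\qquad I_n:=H^1(\bbP^1,\cR(-n-2)).
\]
By Serre duality, $DP_n=H^1(\cR^\vee(-n-2))$ and $DI_n=H^0(\cR^\vee(n))$. So passing to the dual family interchanges the two series.

For a finite subset $C$ of $U$ put $R_C:=\bigoplus_{c\in C}R_c$. If $n$ is large, independently of $C$, then multiplication by $\prod_{c\in C}(t-c)$ gives exact sequences
\begin{align*}
\sigma_{n,C}&:0\to P_n\xrightarrow{\chi_C}P_{n+|C|}\to R_C\to0,\\
\rho_{n,C}&:0\to R_C\to I_{n+|C|}\xrightarrow{\psi_C}I_n\to0.
\end{align*}
We write $\sigma_{n,c}$ and $\rho_{n,c}$ if $C=\{c\}$. For $c\in C$, the pullback of $\sigma_{n,C}$ to $R_c$ is a non-zero multiple of $\sigma_{n,c}$, as one sees from the map $\chi_{C\setminus\{c\}}:P_{n+1}\to P_{n+|C|}$. Moreover, if $C=\{c_0,\ldots,c_l\}$, then $\delta_{\sigma_{n,C}}=\sum_i\delta_{\sigma_{n+i,c_i}}$, and similarly for $\delta'$. The dual statements hold for $\rho_{n,C}$.

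The next proposition says that the homomorphisms which have no analogue for the Kronecker quiver do not contribute to these functions.

\begin{proposition}\label{p:table}
After shrinking $U$, there exists $n_0$ such that the following hold for all $n,j\geq n_0$ and $c,u\in U$, where $\sigma:=\sigma_{n,c}$ and $\rho:=\rho_{n,c}$.
\begin{enumerate}
\item $\delta_\sigma(I_j)=\delta'_\sigma(I_j)=0$ and $\delta'_\rho(P_j)=\delta_\rho(P_j)=0$.
\item If $j\leq n+1$, then $\delta_\sigma(P_j)=0$ and $\delta'_\rho(I_j)=0$.
\item $\delta'_\sigma(P_j)\leq1$ and $\delta_\rho(I_j)\leq1$.
\item The pullback of $\sigma$ along a non-invertible map $R_u\to R_c$ splits, and so does the pushout of $\rho$ along a non-invertible map $R_c\to R_u$. In particular, $\delta_\sigma(R_u)$ and $\delta'_\rho(R_u)$ are at most $1$, and vanish if $u\neq c$.
\item If $u\neq c$, then $\delta'_\sigma(R_u)=0$ and $\delta_\rho(R_u)=0$.
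\end{enumerate}
\end{proposition}

\begin{proof}
By duality it suffices to treat $\sigma$. We begin by choosing $U$ and $n_0$.

Let $\cL$ be the largest subsheaf of $\cG'$ supported on finitely many horizontal lines $\bbP^1\times\{s_0\}$, and put $\cG'':=\cG'/\cL$. Note that $\cL(i,j)\simeq\cL(i,0)$ for all $i$ and $j$. By Lemma~\ref{l:free} and the maximality of $\cL$, each associated point of $\cG''$ is the generic point of the surface or of a vertical line $\{t_0\}\times\bbP^1$. Hence the torsion subsheaf of $\cG''$ is filtered by vector bundles on vertical lines. It is the kernel of a map $\cG''\to\cE$, where $\cE$ is a direct sum of line bundles.

Shrink $U$ so that, for $c\in U$, both $t-c$ and $s-c$ are non-zero-divisors on $\cG$, $\cG''$, $\Coker(\cG''\to\cE)$ and $\Coker\varphi^\vee$. Then $\cG''|_{t=c}$ embeds in $\cE|_{t=c}$. Consequently, if $n_0$ is large, then
\begin{equation}\label{e:negative}
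H^0(\cG''(i,-j))=0\qquad\text{and}\qquad H^0(\cG''|_{t=c}(-j))=0
\end{equation}
for all $i\in\mathbb Z$, $j\geq n_0$ and $c\in U$.

Put $\cH:=\Ker\varphi^\vee$, and let $p:\bbP^1\times\bbP^1\to\bbP^1$ be the second projection. By Serre's vanishing theorem we may also assume that, for $i,j\geq n_0$, the twists by $\cO(i,j)$ of $\Ker\varphi$, $\Img\varphi$, $\cH$ and $\cL$ have neither higher cohomology nor higher direct images under $p$.

For a module $X$ consider the sheaf $\cG_X:=\cR^\vee\otimes_AX$ on $\bbP^1$. Its fibre at $u$ is $D\Hom_A(X,R_u)$. Since $H^1$ is right exact on a curve,
\begin{equation}\label{e:homP}
D\Hom_A(X,P_j)\simeq H^1(\cG_X(-j-2)).
\end{equation}
We have $\cG_{R_c}=\cG|_{t=c}$ and, by the choice of $n_0$,
\[
\cG_{P_n}\simeq p_*\cG(n,0)\qquad\text{and}\qquad D\Hom_A(P_n,I_j)\simeq H^0(\cG(n,j)).
\]
As $t-c$ is a non-zero-divisor on $\cG$, the sequence $\sigma$ induces an exact sequence
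\begin{equation}\label{e:G}
0\to\cG_{P_n}\to\cG_{P_{n+1}}\to\cG_{R_c}\to0.
\end{equation}

(1) The number $\delta'_\sigma(I_j)$ is the dimension of the kernel of the multiplication by $t-c$ on $H^0(\cG(n,j))$, so it is $0$. Next, $\Hom_A(I_j,P_{n+1})=H^0(\cH(j,n+1))$. Since $s-c$ is a non-zero-divisor on $\Coker\varphi^\vee$, also $\Hom_A(I_j,R_c)=H^0(\cH|_{s=c}(j))$. The restriction map between these spaces is surjective, because $H^1(\cH(j,n))=0$.

(2) The sheaf $\cG_{P_j}$ is locally free at $c$, so its rank equals $\hom(P_j,R_c)$. By~\eqref{e:homP} and the Riemann--Roch theorem,
\[
\delta_\sigma(P_j)=\dim_\Bbbk H^0(\cG(j,-n-2))-\dim_\Bbbk H^0(\cG(j,-n-3)).
\]
For $j\leq n+1$ the corresponding twists of $\cO_\Delta$ have negative degree. By~\eqref{e:negative}, both terms are then equal to $\dim_\Bbbk H^0(\cL(j,0))$.

(3) By~\eqref{e:homP} and~\eqref{e:G}, $\delta'_\sigma(P_j)$ is the dimension of the cokernel of the restriction map
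\[
H^0(\cG(n+1,-j-2))\to H^0(\cG|_{t=c}(-j-2)).
\]
The sheaf $\cG|_{t=c}$ is filtered by $\cL|_{t=c}$, $\cG''|_{t=c}$ and a skyscraper sheaf of length one. Hence, by~\eqref{e:negative}, the sections of $\cL|_{t=c}(-j-2)$ form a subspace of the target of codimension at most $1$. This subspace lies in the image, since $H^1(\cL(n,-j-2))\simeq H^1(\cL(n,n))=0$.

(4) Let $\cH_F$ be the sheaf of $A$-homomorphisms from $F$ to $\cR$. Then $H^0(\cH_F(n))=\Hom_A(F,P_n)$, and by Lemma~\ref{l:bundle} the fibre of $\cH_F$ at $c\in U$ is $\Hom_A(F,R_c)$. Increase $n_0$ so that $H^1(\cH_F(n))=0$ for $n\geq n_0$. Then every map $F\to R_c$ lifts to $P_{n+1}$, and Proposition~\ref{p:family}(3) gives the claim.

(5) By Lemma~\ref{l:free}, the sheaf $\cG_{R_c}$ is locally free at $u$. Thus \eqref{e:G} remains exact on the fibres at $u$.
\end{proof}

We fix $n:=n_0$ and write $P':=P_n$ and $I':=I_n$. By the Krull--Schmidt theorem, only finitely many of the sequences $\sigma_{n,c}$ and $\rho_{n,c}$ split. We shrink $U$ for the last time, so that none of them splits and the numbers $\hom(R_c,P')$ and $\hom(I',R_c)$ are constant. Since $U$ is affine, these sequences are represented by cocycles
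\[
\xi_c\in Z^1(R_c,P')\qquad\text{and}\qquad\eta_c\in Z^1(I',R_c)
\]
depending regularly on $c\in U$.

\section{Branches}\label{s:branches}

In this section we fix positive integers $a$ and $b$, and put
\[
m:=a+b,\qquad P:=P_{n+a},\qquad I:=I_{n+b},\qquad M:=P\oplus I.
\]
Let $d:=\dim_\Bbbk M=\dim_\Bbbk(P'\oplus I')+md_0$, and let $Y$ be the closure of $O_M$ in $\mod_A(d)$. We denote by $U^{(m)}$ the variety of $m$-tuples of pairwise different points of $U$. For $\mathbf c\in U^{(m)}$ we put $R_{\mathbf c}:=\bigoplus_iR_{c_i}$. Let $Z$ be the closure of the image of the morphism
\[
\Psi:\GL(md_0)\times U^{(m)}\to\mod_A(md_0),\qquad(g,\mathbf c)\mapsto gR_{\mathbf c}g^{-1}.
\]

\begin{lemma}\label{l:generic}
There exists $\lambda\in U^{(m)}$ such that $\Psi$, viewed as a morphism to $Z$, is smooth at $(1,\lambda)$.
\end{lemma}

\begin{proof}
By Proposition~\ref{p:family}(4), the orbits of the modules $R_{\mathbf c}$ all have the same dimension, say $q$. Hence $\dim Z\leq q+m$. The classes of $\kappa_{c_1},\ldots,\kappa_{c_m}$ are linearly independent in $\Ext^1_A(R_{\mathbf c},R_{\mathbf c})$, so the differential of $\Psi$ at $(1,\mathbf c)$ has rank $q+m$. Therefore any $\lambda$ such that $R_\lambda$ is a smooth point of $Z$ will do. One exists, because the smooth locus of $Z$ is open, dense and $\GL(md_0)$-stable.
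\end{proof}

We fix such a $\lambda$ and put $N:=P'\oplus R_\lambda\oplus I'$.

For a subset $B$ of $\{1,\ldots,m\}$ with $|B|=a$, consider the $m$-dimensional subspace
\[
\cS_B:=\{(x,y)\in\Bbbk^m\times\Bbbk^m: x_i=0\text{ for }i\notin B,\ y_i=0\text{ for }i\in B\}.
\]
Let $\cS_{a,b}$ be the union of these $\binom ma$ subspaces. For $(x,y)\in\cS_{a,b}$ and $\mathbf c\in U^{(m)}$ we define
\[
\Phi(x,y,\mathbf c):=
\begin{bmatrix}
P'&(x_i\xi_{c_i})_i&0\\
0&R_{\mathbf c}&(y_i\eta_{c_i})_i\\
0&0&I'
\end{bmatrix}.
\]
If $(x,y)\in\cS_B$, then this is the direct sum of two modules. The first, $P_B(x,\mathbf c)$, is the extension of $\bigoplus_{i\in B}R_{c_i}$ by $P'$ with cocycle $(x_i\xi_{c_i})_{i\in B}$. The second, $I_B(y,\mathbf c)$, is the extension of $I'$ by $\bigoplus_{i\notin B}R_{c_i}$ with cocycle $(y_i\eta_{c_i})_{i\notin B}$. If all the scalars $x_i$, $i\in B$, and $y_i$, $i\notin B$, are non-zero, then these modules are isomorphic to $P$ and $I$, respectively. Thus we obtain a morphism
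\[
\Phi:\cS_{a,b}\times U^{(m)}\to Y\qquad\text{with}\qquad\Phi(0,0,\lambda)=N.
\]
In particular, $N\in Y$.

\begin{lemma}\label{l:hom}
We have $\hom(P',M)=\hom(P',N)$, $\hom(M,I')=\hom(N,I')$ and $\dim Y\leq\dim O_N+2m$.
\end{lemma}

\begin{proof}
The equalities follow from Proposition~\ref{p:table}(1) and~(2). For the inequality we pass from $M$ to $N$ in $m$ steps, each of which splits off one $R_{\lambda_i}$. A typical step replaces $X=P_{j+1}\oplus X''$ by $X'=P_j\oplus R_c\oplus X''$, where $X''$ is a direct sum of $I$ and of modules $R_u$ with $u\neq c$. For $\sigma:=\sigma_{j,c}$, Proposition~\ref{p:table} gives
\[
\hom(X',X')-\hom(X,X)=\delta_\sigma(X')+\delta'_\sigma(X)\leq1+1.
\]
The steps involving the sequences $\rho_{j,c}$ are dual. Hence $\hom(N,N)-\hom(M,M)\leq2m$.
\end{proof}

Let $Y^\circ$ be the set of $X\in Y$ with $\hom(P',X)=\hom(P',M)$ and $\hom(X,I')=\hom(M,I')$. It is open in $Y$ and contains $N$. Let $\cW$ be the variety of triples $(X,\pi,\iota)$, where $X\in Y^\circ$, $\pi:X\to I'$ is a homomorphism such that $\Hom_A(P',\pi)$ is surjective, and $\iota:P'\to X$ is a homomorphism with $\pi\iota=0$. By Lemma~\ref{l:bundle}, $\cW$ is a vector bundle over an open subset of a vector bundle over $Y^\circ$. It contains the triple $\omega_0:=(N,\pi_0,\iota_0)$ given by the canonical projection and inclusion.

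We call a triple \emph{standard} if it is a $\GL(d)$-translate of
\[
\left(P\oplus I,\ \begin{bmatrix}0&\psi_{C'}\end{bmatrix},\ \begin{bmatrix}\chi_C\\0\end{bmatrix}\right)
\]
for disjoint subsets $C$ and $C'$ of $U$ with $|C|=a$ and $|C'|=b$.

\begin{lemma}\label{l:standard}
The standard triples contain a dense open subset of $\cW$.
\end{lemma}

\begin{proof}
First we show that a general map $P'\to P$ has the form $g\chi_C$ with $g\in\Aut_A(P)$. The orbit $\Aut_A(P)\chi_C$ is open in $\End_A(P)\chi_C$. So its codimension in $\Hom_A(P',P)$ is $\delta'_{\sigma_{n,C}}(P)$, which is at most $a$ by Proposition~\ref{p:table}(3). Different sets $C$ give different orbits, since the cokernels are not isomorphic. As $C$ depends on $a$ parameters, the union of these orbits is dense. This remains true if we require $C$ to avoid a given finite set. Dually, a general map $I\to I'$ has the form $\psi_{C'}g$ with $g\in\Aut_A(I)$.

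Now let $\pi:M\to I'$ be general. After applying an automorphism of $I$ we may assume that $\pi|_I=\psi_{C'}$. By Proposition~\ref{p:table}(1), $\pi|_P=\psi_{C'}f$ for some $f:P\to I$. Applying the automorphism $1+f$ of $M$, we reduce to the case $\pi|_P=0$. Then $\Ker\pi=P\oplus R_{C'}$.

Let $\iota:P'\to P\oplus R_{C'}$ be general. After applying an automorphism of $P$ we may assume that its first component is $\chi_C$, with $C\cap C'=\varnothing$. By Proposition~\ref{p:table}(5), its second component is $f'\chi_C$ for some $f':P\to R_{C'}$. It is removed by the automorphism $1-f'$ of $M$, which does not change $\pi$.

Thus the standard triples are dense in the part of $\cW$ lying over $O_M$, which is dense in $\cW$. They form a constructible set, and the claim follows.
\end{proof}

\begin{proposition}\label{p:branches}
The variety $Y$ has at most $\binom ma$ branches at $N$.
\end{proposition}

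\begin{proof}
Let $\nu:\widetilde Y\to Y$ be the normalization. For each $B$ the morphism
\[
\GL(d)\times\cS_B\times U^{(m)}\to Y,\qquad(g,x,y,\mathbf c)\mapsto g\,\Phi(x,y,\mathbf c)\,g^{-1},
\]
is dominant and has a smooth irreducible source. Hence it lifts to a morphism $\widetilde\Phi_B$ to $\widetilde Y$. The connected set $\Aut_A(N)\times\{(0,0,\lambda)\}$ is mapped to the finite set $\nu^{-1}(N)$, hence to a single point $z_B$. We show that every $z\in\nu^{-1}(N)$ is one of the points $z_B$.

The variety $\cW\times_Y\widetilde Y$ is irreducible and birational to $\cW$. By Lemma~\ref{l:standard}, there exist a smooth irreducible curve $\Gamma$, a point $o\in\Gamma$ and a morphism $\Gamma\to\cW\times_Y\widetilde Y$, which sends $o$ to $(\omega_0,z)$ and all other points to points lying over standard triples. Let $(L,\pi,\iota)$ be the corresponding family of triples over $\Gamma$. We replace $\Gamma$ by an \'etale neighbourhood of $o$ whenever necessary.

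The maps $\iota$ are injective and the maps $\pi$ are surjective, so $R:=\Ker\pi/\Img\iota$ is a family of modules. We have $R(o)=R_\lambda$, and $R(p)\in Z$ for all $p$. By Lemma~\ref{l:generic} we may assume that $R(p)=R_{\mathbf c(p)}$, for a morphism $\mathbf c:\Gamma\to U^{(m)}$ with $\mathbf c(o)=\lambda$.

Let $p\neq o$. The triple at $p$ is standard, so there is an isomorphism $R(p)\simeq R_C\oplus R_{C'}$ with the following property. The class of $\Ker\pi$ in $\Ext^1_A(R(p),P')$ is a combination of the $\xi_c$, $c\in C$, and the class of $\Coker\iota$ in $\Ext^1_A(I',R(p))$ is a combination of the $\eta_c$, $c\in C'$, all coefficients being non-zero. Necessarily $C\cup C'=\{c_1(p),\ldots,c_m(p)\}$. This decomposition of $R(p)$ differs from the decomposition $R_{\mathbf c(p)}$ by an automorphism. That automorphism is the sum of an invertible diagonal matrix of scalars and a matrix with non-invertible entries, and the latter annihilates our classes by Proposition~\ref{p:table}(4). Hence, with respect to the decomposition $R_{\mathbf c(p)}$, the two classes are
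\[
\sum_ix_i(p)\,\xi_{c_i(p)}\qquad\text{and}\qquad\sum_iy_i(p)\,\eta_{c_i(p)}.
\]
Here exactly $a$ of the scalars $x_i(p)$ are non-zero, and $y_i(p)\neq0$ if and only if $x_i(p)=0$.

The cocycles $\xi_c$ and $\eta_c$ define nowhere vanishing sections of the quotient bundles of Lemma~\ref{l:bundle}. Therefore the $x_i$ and $y_i$ extend to regular functions on $\Gamma$, and the above formulas hold at $o$ as well. Both extensions split at $o$, so $x(o)=0=y(o)$. After shrinking $\Gamma$, the set $B:=\{i:x_i(p)\neq0\}$ does not depend on $p\neq o$. Thus $(x,y)$ is a morphism from $\Gamma$ to $\cS_B$.

Let $L'\subseteq\Ker\pi$ be the preimage of $\bigoplus_{i\in B}R_{c_i}$. By Lemma~\ref{l:bundle}, there are isomorphisms of families $L'\simeq P_B(x,\mathbf c)$ and $L/L'\simeq I_B(y,\mathbf c)$. For $p\neq o$ the sequence
\begin{equation}\label{e:split}
0\to L'(p)\to L(p)\to(L/L')(p)\to0
\end{equation}
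has terms isomorphic to $P$, $P\oplus I$ and $I$, hence it splits. At $o$ its end terms are $P'\oplus R_C$ and $R_{C'}\oplus I'$, where now $C:=\{\lambda_i:i\in B\}$ and $C':=\{\lambda_i:i\notin B\}$. By Proposition~\ref{p:table}(1) and~(4),
\[
\hom(R_{C'}\oplus I',P'\oplus R_C)=\hom(R_{C'}\oplus I',P)=\hom(I,P).
\]
So Lemma~\ref{l:bundle} applies once more, and \eqref{e:split} splits as a sequence of families near $o$.

Consequently $L=g\,\Phi(x,y,\mathbf c)\,g^{-1}$ for a morphism $g:\Gamma\to\GL(d)$, and $g(o)\in\Aut_A(N)$. Since $\nu$ is an isomorphism over $O_M$, the morphism $L:\Gamma\to Y$ has only one lift to $\widetilde Y$. This lift is therefore $\widetilde\Phi_B\circ(g,x,y,\mathbf c)$. Evaluating at $o$ we get $z=z_B$.
\end{proof}

\section{The main result}\label{s:main}

We can now identify the singularity of $Y$ at $N$. Observe that $\cS_{1,1}$ is the union of two planes in $\Bbbk^4$ meeting only at the origin.

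\begin{theorem}\label{t:sing}
Let $A$ be a representation-infinite algebra. There exist integers $e\geq0$ and $d_0\geq1$ with the following property. For all positive integers $a$ and $b$ there are modules $M$ and $N$ of dimension $e+(a+b)d_0$, such that $N\in\overline O_M$ and $(\overline O_M,N)$ is smoothly equivalent to $(\cS_{a,b},0)$.
\end{theorem}

\begin{proof}
We put $e:=\dim_\Bbbk(P'\oplus I')$ and use the notation of Section~\ref{s:branches}. Choose a smooth locally closed subvariety $G$ of $\GL(d)$ through $1$, whose tangent space at $1$ is a complement of $\End_A(N)$. Then $\dim G=\dim O_N$. Let $T:=G\times\cS_{a,b}\times U^{(m)}$ and $\omega:=(1,0,0,\lambda)$, and consider the morphism
\[
\Theta:T\to Y,\qquad(g,x,y,\mathbf c)\mapsto g\,\Phi(x,y,\mathbf c)\,g^{-1}.
\]
It is enough to show that $\Theta$ is \'etale at $\omega$.

The differential of $\Theta$ at $\omega$ maps the tangent space of $G$ isomorphically onto $B^1(N,N)$. It maps the remaining $3m$ coordinate directions to the cocycles $\xi_{\lambda_i}$, $\eta_{\lambda_i}$ and $\kappa_{\lambda_i}$. Their classes are non-zero and lie in the pairwise different direct summands
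\[
\Ext^1_A(R_{\lambda_i},P'),\qquad\Ext^1_A(I',R_{\lambda_i}),\qquad\Ext^1_A(R_{\lambda_i},R_{\lambda_i})
\]
of $\Ext^1_A(N,N)$. Thus the differential is injective, and the induced homomorphism $\widehat\cO_{Y,N}\to\widehat\cO_{T,\omega}$ is surjective.

The spectrum of $\widehat\cO_{T,\omega}$ has $\binom ma$ irreducible components, each of dimension $\dim O_N+2m$. By Lemma~\ref{l:hom} this dimension is at least $\dim Y$. Hence these components are irreducible components of the spectrum of $\widehat\cO_{Y,N}$, and by Proposition~\ref{p:branches} there are no others. Since $\widehat\cO_{Y,N}$ is reduced, the surjection is an isomorphism.
\end{proof}

This leads to the geometric characterization announced in the introduction.

\begin{theorem}\label{t:main}
The following conditions are equivalent for an algebra $A$.
\begin{enumerate}
\item $A$ is representation-finite.
\item For every module $M$, the orbit closure $\overline O_M$ is unibranch.
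\item No orbit closure is smoothly equivalent, at any of its points, to the union of two planes in $\Bbbk^4$ at their only common point.
\item The maximal number $\beta(d)$ of branches of an orbit closure in $\mod_A(d)$ at a point satisfies $\lim_{d\to\infty}\beta(d)^{1/d}=1$.
\end{enumerate}
If these conditions fail, then some orbit closure does not satisfy $(S_2)$, and so is neither normal nor Cohen--Macaulay.
\end{theorem}

\begin{proof}
The implication from (1) to (2) is the theorem of Zwara~\cite{Zuni}, and (2) obviously implies (3) and~(4). Suppose that $A$ is representation-infinite. Theorem~\ref{t:sing} with $a=b=1$ shows that (3) fails. With $a=b$ it gives $\beta(e+2ad_0)\geq\binom{2a}{a}\geq2^a$, so (4) fails as well. Finally, the local ring of $\cS_{1,1}$ at the origin has dimension $2$ and disconnected punctured spectrum. Hence it has depth $1$, by~\cite{Ha}.
\end{proof}

The closure of the orbit of a module does not change when the algebra is replaced by its quotient by the annihilator of this module. Thus the theorem also applies to algebras of infinite dimension.

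\begin{corollary}
Let $\Lambda$ be a finitely generated algebra, not necessarily finite dimensional. The orbit closures of all finite dimensional $\Lambda$-modules are unibranch if and only if all finite dimensional quotient algebras of $\Lambda$ are representation-finite. \qed
\end{corollary}

By Higman's theorem~\cite{Hi}, the group algebra of a finite group in characteristic $p$ is representation-finite exactly when the Sylow $p$-subgroups are cyclic. This gives our last statement.

\begin{corollary}
Let $\Bbbk$ have characteristic $p>0$ and let $H$ be a finite group. The closures of all conjugacy classes of homomorphisms $H\to\GL(d)$, $d\geq1$, are unibranch if and only if the Sylow $p$-subgroups of $H$ are cyclic. \qed
\end{corollary}

\end{document}
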